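# A sharp Melin estimate and exponential quantum selection for Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $C^4$ symbol $h$ on a compact quantizable Kähler manifold, we show that the lowest eigenvalue of the Toeplitz operator $T_N(h)$ is $\min(h+\mu/N)+O(N^{-4/3})$, where $\mu$ is an explicit function of the Hessian of $h$. The estimate is uniform in $h$ and needs no assumption on its minimal set. We also show that low-energy eigenfunctions are $O(e^{-c\sqrt N})$ away from the classical minima at which $\mu$ is smallest. Both rates are optimal, already for polynomials on the sphere.

## 1. Introduction

### 1.1 Setting

Let $(M,\omega,J)$ be a compact connected Kähler manifold of complex dimension $n$, with metric $\omega(\cdot,J\cdot)$ and distance $d$. Let $L$ be a Hermitian holomorphic line bundle of curvature $-i\omega$. Let $\Pi$ be the orthogonal projection of $L^2(M,L^N)$ onto the space $\mathcal H_N$ of holomorphic sections. For a real function $h$, the bottom of the spectrum of $T_N(h)=\Pi h\Pi$ on $\mathcal H_N$ is
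$$\lambda_N=\inf\Big\{\int h|u|^2:\ u\in\mathcal H_N,\ \|u\|=1\Big\}.$$

In Theorem 1 we also allow $M=\mathbb C^n$, with weight $e^{-N|z|^2}$ and real $N\ge1$. There $z=(q+ip)/\sqrt2$, and the metric is $dq^2+dp^2$.

For a symmetric endomorphism $H$ of $T_xM$ with positive part $H_+$, put
$$\operatorname{Tr}^+H=\tfrac12\big\|H_+^{1/2}JH_+^{1/2}\big\|_1,\qquad m(H)=\tfrac14\operatorname{tr}H+\tfrac12\operatorname{Tr}^+H,$$
where $\|\cdot\|_1$ is the trace norm. Define, on all of $M$,
$$\mu(x)=m(\nabla^2h(x)),\qquad V_N=h+\frac{\mu}{N},\qquad E_N=\inf_M V_N .$$
At a minimum of $h$, the number $\mu(x)$ is the *Melin value* of [D2], the ground energy of the quadratic model at $x$. When $\min h=0$ we write
$$Z=\{h=0\},\qquad \mu_{\min}=\min_Z\mu,\qquad Z_{\min}=\{x\in Z:\mu(x)=\mu_{\min}\}.$$

### 1.2 Previous results

Let $h$ be smooth with $\min h=0$, and suppose that for some $\alpha>0$
$$d(x,Z)\le C\,h(x)^\alpha\qquad(x\in M).\tag{H}$$
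Deleporte [D2, Theorem A of the arXiv version] proved two statements.

1. For some unspecified $\epsilon>0$, one has $\lambda_N=\mu_{\min}/N+O(N^{-1-\epsilon})$.
2. Eigenfunctions with eigenvalue $\mu_{\min}/N+o(1/N)$ have mass $O(N^{-\infty})$ away from $Z_{\min}$. This is called *quantum selection*.

Exponential decay is left open there. Qualitative selection on general minimal sets is also due to Deleporte [D2, D3], and we claim no novelty for it. Full expansions are known in special geometries: nondegenerate wells [D1, K], and miniwells and simple crossings [D2].

Exponential estimates have since been proved in the classically forbidden region.

- Kordyukov [K] obtained decay $e^{-c\sqrt N}$ away from sublevel sets of $h$.
- Deleporte [D5] extended this to Lipschitz symbols. For $C^{1,1}$ symbols and eigenvalues $O(1/N)$, he obtained $e^{-cN^{\delta/2}}$ on $\{h\ge N^{-1+\delta}\}$.
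- For analytic data the rate is $e^{-cN}$ [D4].

These estimates give no decay along $Z\setminus Z_{\min}$, where selection takes place.

For pseudodifferential operators, Melin's inequality [Me] corresponds to a remainder $o(\hbar)$. Its quantitative form without geometric assumptions is due to Hörmander [Hö]; see also Hérau [Hé]. It gains $6/5$ derivatives, which corresponds to a remainder $\hbar^{6/5}$.

### 1.3 New results

**Theorem 1.** *Let $M$ be compact or $\mathbb C^n$. There is $C$, depending only on $M$, such that for all real $h\in C^4(M)$ and all $N\ge1$,*
$$\Big|\lambda_N-\inf_M\Big(h+\frac\mu N\Big)\Big|\le C\,\|h\|_{C^4}\,N^{-4/3}.$$

**Theorem 2.** *Let $M$ be compact. There are $c,C,K>0$, depending only on $M$, with the following property. Let $\|h\|_{C^4}\le1$ and $KN^{-1/3}\le\sigma\le1$, and put $A=\{V_N\le E_N+2\sigma/N\}$. Every normalised eigenfunction $u$ of $T_N(h)$ with eigenvalue $\lambda\le E_N+\sigma/N$ satisfies*
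$$\int_M e^{c\sqrt{\sigma N}\,d(x,A)}\,|u|^2\le C .$$
*In particular, this holds for every ground state.*

The constants are uniform, so $h$ may depend on $N$. Symbols with subprincipal terms are therefore covered.

In (H) we may always decrease $\alpha$, so we assume $\alpha\le1/4$. We then set
$$\epsilon=\frac{\alpha}{1-\alpha}\le\frac13 .$$

**Corollary 3.** *Let $M$ be compact and $h\in C^4(M)$ with $\min h=0$. The constants below may depend on $h$.*

*(a) One always has $\lambda_N\le\mu_{\min}/N+CN^{-4/3}$ and $N\lambda_N\to\mu_{\min}$. Under* (H),
$$|\lambda_N-\mu_{\min}/N|\le CN^{-1-\epsilon}.$$

*(b) Without assuming* (H), *for every $\rho>0$ there are $\tau,c,C>0$ such that every normalised eigenfunction with eigenvalue at most $(\mu_{\min}+\tau)/N$ satisfies*
$$\int_{\{d(\cdot,Z_{\min})\ge\rho\}}|u|^2\le Ce^{-c\sqrt N}.$$

*(c) Assume* (H), *and assume $\mu-\mu_{\min}\ge c\,d(\cdot,Z_{\min})^\kappa$ on $Z$ for some $\kappa\ge1$. Then normalised ground states satisfy*
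$$\int_{\{d(\cdot,Z_{\min})\ge\rho\}}|u|^2\le C\exp\big(-c\sqrt N\rho^{1+\kappa/2}\big)\qquad\text{for all }\rho\ge CN^{-\epsilon/\kappa}.$$

For real-analytic data, such as finite spin systems, the hypotheses of (c) hold for some $\alpha$ and $\kappa$ by the Łojasiewicz inequality for subanalytic functions.

**Corollary 4.** *For real $b$ in a bounded subset of $C_b^\infty(\mathbb R^{2n})$ and $0<\hbar\le1$, the Weyl quantization satisfies*
$$\inf\operatorname{Sp}b^w(x,\hbar D)=\inf_{\mathbb R^{2n}}\Big(b+\frac\hbar2\operatorname{Tr}^+\nabla^2b\Big)+O(\hbar^{4/3}).$$

For this symbol class, this is a two-sided estimate with exponent $4/3$ in place of $6/5$. We do not treat Hörmander's general phase-space metrics.

**Theorem 5 (optimality).** *Let $M=\mathbb{CP}^1=\{x_1^2+x_2^2+x_3^2=1\}$ and $L=\mathcal O(1)$. The following hold for large $N$.*

1. *The symbol $h=x_3^2+(1-x_1)^2$ satisfies* (H) *with $\alpha=1/4$, and*
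$$\lambda_N-E_N\ge\lambda_N-\mu_{\min}/N\ge cN^{-4/3}.$$
2. *For $0<\alpha<1/4$, the $C^4$ symbol $h=(2+x_2)x_3^2+(1-x_1)^{1/(2\alpha)}$ satisfies* (H), *and $\lambda_N\le\mu_{\min}/N-cN^{-1-\epsilon}$.*
3. *For the smooth symbol $h=(2+x_2)x_3^2+e^{-1/(1-x_1)}$, one has $N\lambda_N\le\mu_{\min}-c(\log N)^{-1/2}$.*
4. *For $h=(3-x_1)x_3^2$, one has $Z_{\min}=\{(1,0,0)\}$, and every normalised ground state has mass at least $e^{-C\sqrt N}$ on $\{x_1\le0\}$.*

Thus the exponent $4/3$, the exponent $\epsilon$ for each $\alpha\le1/4$, and the rate $\sqrt N$ are all optimal. By item 3, no power remainder holds for general smooth symbols if $E_N$ is replaced by $\mu_{\min}/N$.

### 1.4 Method

We add a small quadratic penalty to $h$, subtract the minimum, and write the result as a sum of squares by the Fefferman–Phong theorem. We then recombine the squares with complex coefficients, so that the Bochner–Kodaira identity produces exactly the Melin value. No Bergman kernel expansion is used.

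Sums of $C^{1,1}$ squares were used in a related way by Tataru [T] and Lerner–Morimoto [LM] to prove the Fefferman–Phong inequality. The Gaussian upper bound is in the spirit of Helffer–Mohamed [HM]. The weighted argument follows Agmon's method, which was brought to Toeplitz operators in [K, D5].

## 2. Preliminaries

Write $\hbar=1/N$, $V=V_N$ and $E=E_N$. In Sections 2–5, constants depend only on $M$. By homogeneity we assume $\|h\|_{C^4}\le1$.

We also assume $N\ge N_0(M)$. Theorem 1 is trivial for bounded $N$, and the hypothesis of Theorem 2 forces $N\ge K^3$.

A dot denotes the complex bilinear extension of the metric, so $\langle\xi,\eta\rangle=\xi\cdot\bar\eta$ for covectors. For real functions $f,g$ we have $\operatorname{Re}(\partial f\cdot\bar\partial g)=\frac12\nabla f\cdot\nabla g$.

### 2.1 Two known results

**Sums of squares** (Fefferman–Phong [FP]; complete proofs in [G, LM]). *Every $g\ge0$ on Euclidean space with $\|g\|_{C^4}\le1$ can be written $g=\sum_{j=1}^kf_j^2$, with $f_j$ real and $\|f_j\|_{C^{1,1}}\le C$. Here $k$ and $C$ depend only on the dimension.*

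The same holds on compact $M$. Indeed, apply the result to $\phi_ig$, where $(\phi_i)$ is a fixed finite partition of unity subordinate to charts. The resulting functions vanish outside $\operatorname{supp}\phi_i$, so they extend by zero.

**Bochner–Kodaira identity** (see [MM, §1.4]). *For compactly supported $L^N$-valued $(0,1)$-forms $\beta$ of class $H^1$,*
$$\|\bar\partial\beta\|^2+\|\bar\partial^*\beta\|^2=\|D\beta\|^2+\langle(N+R)\beta,\beta\rangle .\tag{1}$$
*Here $D$ is the $(0,1)$-part of the covariant derivative and $R$ is the Ricci endomorphism.*

We take $N_0\ge4\|R\|_\infty$. On compact $M$, the Kodaira Laplacian $\Box$ on $(0,1)$-forms is then at least $3N/4$. Hodge theory gives, for sections $w$ of class $H^1$,
$$(1-\Pi)w=\bar\partial^*\Box^{-1}\bar\partial w,\qquad \|(1-\Pi)w\|^2\le2\hbar\|\bar\partial w\|^2.\tag{2}$$

We will also use that $D(\xi\otimes u)=D\xi\otimes u$ when $u$ is holomorphic and $\xi$ is a scalar $(0,1)$-form.

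### 2.2 Factorising the Melin value

On bounded sets of symmetric endomorphisms,
$$|m(H)-m(H')|\le C\|H-H'\|^{1/2}.\tag{3}$$
Indeed, $H\mapsto H_+$ is a contraction in Hilbert–Schmidt norm, and $\|P^{1/2}-Q^{1/2}\|\le\|P-Q\|^{1/2}$ for $P,Q\ge0$. In particular, $\mu$ is continuous.

**Lemma 6.** *Let $g\ge0$, $\|g\|_{C^4}\le C$ and $g(y)=0$. Put $m_0=m(\nabla^2g(y))$.*

*(i) For all $x$, $\ |m(\nabla^2g(x))-m_0|\le Cd(x,y)+Cg(x)^{1/4}$.*

*(ii) There is $F:M\to\mathbb C^k$ with $\|F\|_{C^{1,1}}\le C$ such that, for all $x$,*
$$|F(x)|^2=g(x),\qquad |\bar\partial F(x)|^2\ge m_0-Cd(x,y).$$

*Proof.* Write $g=|f|^2$ with $f:M\to\mathbb R^k$ and $\|f\|_{C^{1,1}}\le C$. Let $B=df_x$. Almost everywhere, $\nabla^2g=2B^TB+2\sum f_j\nabla^2f_j$. By continuity,
$$\|\nabla^2g-2B^TB\|\le Cg^{1/2}\quad\text{everywhere}.\tag{4}$$
The polar decomposition of $B$ gives
$$m(2B^TB)=\tfrac12\operatorname{tr}BB^T+\tfrac12\|BJB^T\|_1 .$$
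The matrices $BB^T$ and $BJB^T$ have the Lipschitz entries $\nabla f_i\cdot\nabla f_j$ and $\nabla f_i\cdot J\nabla f_j$. Hence $m(2B^TB)$ is $C$-Lipschitz in $x$. It equals $m_0$ at $y$ by (4). Now (3) and (4) give (i).

The Gram matrix $\mathcal G_{ij}=\langle\bar\partial f_i,\bar\partial f_j\rangle$ equals $\frac12(BB^T+i\Omega)$, where $\Omega$ is $BJB^T$ up to sign. Consider the constant matrix
$$\Theta=\operatorname{sgn}(i\Omega(y)),\qquad \operatorname{sgn}0=0 .$$
It is Hermitian with $\|\Theta\|\le1$. It satisfies $\Theta^T=-\Theta$, because $\Omega$ is antisymmetric and $\operatorname{sgn}$ is odd.

Set $F=(I+\Theta)^{1/2}f$. Since $f$ is real, $|F|^2=f^T(I+\Theta)f=g$. Moreover,
$$|\bar\partial F|^2=\operatorname{tr}\big((I+\Theta)\mathcal G\big)=\tfrac12\operatorname{tr}BB^T+\tfrac12\operatorname{tr}(i\Theta\Omega).$$
This function is $C$-Lipschitz and equals $m_0$ at $y$. ∎

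### 2.3 Scales and penalties

Fix $\delta\in[\hbar^{1/3},1]$ and put $r=(\hbar/\delta)^{1/2}$. Then
$$\hbar^{1/2}\le r\le\hbar^{1/3},\qquad \delta^2r^2=\hbar^2r^{-2}=\hbar\delta,\qquad \hbar^2\delta^{-2}\le\hbar\delta.\tag{5}$$
Choose balls $B_i=B(a_i,r)$ with uniformly bounded overlap, and real $\psi_i\in C_c^\infty(B_i)$, such that $\sum\psi_i^2=1$ and $|\nabla^j\psi_i|\le Cr^{-j}$ for $j\le2$.

Fix a smooth embedding $\iota$ of $M$ in a Euclidean space with
$$d(x,x')\le|\iota(x)-\iota(x')|\le Cd(x,x').$$
On $\mathbb C^n$ take $\iota=(q,p)$. Fix a smooth nondecreasing $\varphi$ with $\varphi(t)=t$ for $t\le3$ and $\varphi$ constant for $t\ge4$. For $a\in M$ set
$$P_a(x)=\varphi\big(\delta^2|\iota(x)-\iota(a)|^2\big).$$
Then $\|P_a\|_{C^4}\le C$ and
$$0\le P_a\le C\delta^2d(\cdot,a)^2,\qquad|\nabla P_a|\le C\delta^2d(\cdot,a),\qquad|\nabla^2P_a|\le C\delta^2.\tag{6}$$

The function $h+P_a$ is at most $1$ at $a$, and at least $2$ where the argument of $\varphi$ exceeds $3$. So it attains its minimum $\ell_a$ at a point $y_a$ where that argument is at most $3$. Put $g_a=h+P_a-\ell_a$. Then $g_a\ge0$, $g_a(y_a)=0$ and $\|g_a\|_{C^4}\le C$. Moreover,
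$$P_a(y_a)\ge\delta^2d(a,y_a)^2,\qquad |m(\nabla^2g_a)-\mu|\le C\delta\ \text{ on }M,\tag{7}$$
where the second bound follows from (3) and (6).

## 3. A weighted Melin inequality

For $u\in\mathcal H_N$ and real functions $g,W$, define
$$\mathcal Q(g,W)=\int\Big(gW-\frac\hbar2\nabla g\cdot\nabla W\Big)|u|^2 .$$
This is bilinear in $(g,W)$.

**Lemma 7.** *Let $F:M\to\mathbb C^k$ with $\|F\|_{C^{1,1}}\le C$, and let $\chi\in C_c^\infty(M,\mathbb R)$. Put $[\chi]=\chi^2+|\nabla\chi|^2+|\chi||\nabla^2\chi|$. Then*
$$\mathcal Q(|F|^2,\chi^2)\ge\hbar\int\chi^2|\bar\partial F|^2|u|^2-C\hbar^2\int[\chi]\,|u|^2 .$$

*Proof.* By summing over components, we may assume $k=1$. Put
$$b=\partial F\cdot\bar\partial\chi,\qquad G=\chi F-\hbar b,\qquad \xi=\chi\bar\partial F .$$
These are Lipschitz and compactly supported. Expand the inequality $0\le\|Gu-\hbar\bar\partial^*(\xi\otimes u)\|^2$. Using $\bar\partial u=0$ and (1), we get
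$$0\le\int\Big(|G|^2-2\hbar\operatorname{Re}\langle\bar\partial G,\xi\rangle+\hbar|\xi|^2+\hbar^2|D\xi|^2+C\hbar^2|\xi|^2\Big)|u|^2.\tag{8}$$
The last two terms of the integrand are $O(\hbar^2[\chi])$.

We have $|b|\le C|\nabla\chi|$ and, almost everywhere, $|\bar\partial b|\le C(|\nabla\chi|+|\nabla^2\chi|)$. Therefore
$$|G|^2=\chi^2|F|^2-2\hbar\chi\operatorname{Re}(\bar F\,\partial F\cdot\bar\partial\chi)+O(\hbar^2[\chi]),$$
$$\langle\bar\partial G,\xi\rangle=\chi^2|\bar\partial F|^2+\chi F\,\partial\bar F\cdot\bar\partial\chi+O(\hbar[\chi]).$$
In (8), the two terms containing $\bar\partial\chi$ add up to
$$-2\hbar\chi\operatorname{Re}\big(\partial|F|^2\cdot\bar\partial\chi\big)=-\frac\hbar2\nabla|F|^2\cdot\nabla(\chi^2).$$
The terms containing $|\bar\partial F|^2$ add up to $-\hbar\chi^2|\bar\partial F|^2$. This proves the lemma. ∎

The correction $-\hbar b$ in $G$ makes the cutoff term depend only on $|F|^2$. This lets us use a different factorisation on each ball.

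**Proposition 8.** *Let $\Phi$ be smooth, real and bounded, with $|\nabla\Phi|\le r^{-1}$ and $|\nabla^2\Phi|\le r^{-2}$. Put $W=e^{2\Phi}$ and*
$$U(x)=\inf_{y\in M}\Big(V(y)+\tfrac14\delta^2d(x,y)^2\Big).$$
*Then, for every $u\in\mathcal H_N$,*
$$\mathcal Q(h,W)\ge\int(U-C\hbar\delta)\,W|u|^2 .$$

*Proof.* Fix $i$, and write $a=a_i$, $y=y_a$ and $\chi=\psi_ie^\Phi$. On $B_i$, (5) and (6) give
$$\hbar^2[\chi]+P_a\chi^2+\hbar|\nabla P_a||\nabla(\chi^2)|\le C\hbar\delta\,W .$$
Let $F$ be given by Lemma 6(ii) for $g_a$, so that $h=|F|^2+\ell_a-P_a$. Lemma 7 yields
$$\mathcal Q(h,\chi^2)\ge\int\chi^2\big(\ell_a+\hbar|\bar\partial F|^2\big)|u|^2-C\hbar\delta\int_{B_i}W|u|^2.\tag{9}$$

Since $\ell_a=h(y)+P_a(y)$, Lemma 6(ii) and (7) give
$$\ell_a+\hbar|\bar\partial F(x)|^2\ge V(y)+\delta^2d(a,y)^2-C\hbar\,d(x,y)-C\hbar\delta .$$
For $x\in B_i$ we have
$$d(a,y)^2\ge\tfrac12d(x,y)^2-r^2,\qquad C\hbar\,d(x,y)\le\tfrac14\delta^2d(x,y)^2+C^2\hbar^2\delta^{-2}.$$
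By (5), it follows that $\ell_a+\hbar|\bar\partial F|^2\ge U-C\hbar\delta$ on $B_i$. Insert this in (9) and sum over $i$, using $\sum_i\psi_i^2W=W$ and the bounded overlap. ∎

Take $\Phi=0$ and $\delta=\hbar^{1/3}$. Since $U\ge E$, we obtain the lower bound in Theorem 1:
$$\lambda_N\ge E-C\hbar^{4/3}.$$

## 4. The upper bound

**Lemma 9.** *Let $g\ge0$, $\|g\|_{C^4}\le C$ and $g(y)=0$. There is a unit vector $u\in\mathcal H_N$ with*
$$\int g|u|^2\le\hbar\,m(\nabla^2g(y))+C\hbar^{4/3},\qquad\int d(\cdot,y)^2|u|^2\le C\hbar^{2/3}.$$

*Proof.* **The covariance.** Put
$$H=\nabla^2g(y)+\hbar^{2/3}I,\qquad S=H^{1/2}JH^{1/2},\qquad\Gamma=H^{-1/2}|S|H^{-1/2}>0 .$$
The matrix $S$ is antisymmetric and invertible, and it commutes with $|S|=(-S^2)^{1/2}$. Also $H^{-1/2}JH^{-1/2}=-S^{-1}$. Hence
$$\operatorname{tr}(H\Gamma)=\|S\|_1,\qquad\Gamma H\Gamma=J^THJ,\qquad\Gamma J\Gamma=J .$$
The second identity gives $\hbar^{2/3}\Gamma^2\le C$, so $\|\Gamma\|\le C\hbar^{-1/3}$. By the third, there is an orthonormal basis $(v_j,Jv_j)_{j\le n}$ of eigenvectors of $\Gamma$, with eigenvalues $\gamma_j$ and $\gamma_j^{-1}$.

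Let $X=(q,p)$ be the coordinates in this basis. Let $\nu$ be the centred Gaussian probability measure with covariance $\frac\hbar2(I+\Gamma)$. Then
$$\int\tfrac12X^THX\,d\nu=\hbar\,m(H),\qquad\int|X|^j\,d\nu\le C_j\hbar^{j/3}\quad(j\ge1).\tag{10}$$

**The section.** Take Kähler normal coordinates $z=(q+ip)/\sqrt2$ at $y$ adapted to this basis, and a holomorphic frame $\mathbf e$ of $L$, such that
$$|\mathbf e|^2=e^{-|z|^2+O(|z|^4)},\qquad d\mathrm{vol}=(1+O(|z|^2))\,dq\,dp .$$
The size of the chart and all bounds are uniform in $y$ and in the basis.

Let $\chi$ be a radial cutoff with values in $[0,1]$, equal to $1$ for $|X|\le\hbar^{1/4}$, supported in $|X|\le2\hbar^{1/4}$, and with $|\nabla\chi|\le C\hbar^{-1/4}$. Set
$$w=c_0\,\chi\exp\Big(\frac N2\sum_j\frac{\gamma_j-1}{\gamma_j+1}z_j^2\Big)\mathbf e^N .$$
The quantity $N|X|^4$ is bounded on $\operatorname{supp}\chi$. So, for a suitable normalising constant $c_0$,
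$$|w|^2d\mathrm{vol}=\chi^2(1+\mathcal E)\,d\nu,\qquad|\mathcal E|\le C(N|X|^4+|X|^2).$$
By (10), $\|\mathcal E\|_{L^2(\nu)}\le C\hbar^{1/3}$ and $\nu(|X|\ge\hbar^{1/4})=O(\hbar^\infty)$. Therefore
$$\|w\|^2=1+O(\hbar^{1/3}),\qquad\|\bar\partial w\|=O(\hbar^\infty),\qquad\int d(\cdot,y)^2|w|^2\le C\hbar^{2/3}.$$

**The energy.** By Taylor's formula,
$$0\le g\le\tfrac12X^THX+g_3(X)+C|X|^4,$$
with $g_3$ a homogeneous cubic. The function $\chi^2g_3$ is odd, so (10) gives
$$\int\chi^2g\,d\nu\le\hbar\,m(H)+C\hbar^{4/3}.$$
The $L^2$ norm of a nonnegative quadratic form in a centred Gaussian vector is at most $\sqrt3$ times its mean. Hence (10) also gives $\|\chi^2g\|_{L^2(\nu)}\le C\hbar$. By Cauchy–Schwarz, $|\int\chi^2g\,\mathcal E\,d\nu|\le C\hbar^{4/3}$. Finally, $m(H)\le m(\nabla^2g(y))+C\hbar^{1/3}$ by (3).

On compact $M$, (2) gives $\|w-\Pi w\|=O(\hbar^\infty)$, so $u=\Pi w/\|\Pi w\|$ has the required properties. On $\mathbb C^n$, omit the cutoff. Then $\mathcal E=0$ and $u=w$ is already holomorphic. ∎

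**End of the proof of Theorem 1.** Take $\delta=\hbar^{1/3}$ and any $a\in M$. Put $y=y_a$, $s=d(a,y)$ and $t=g_a(a)=h(a)-\ell_a\ge0$. Let $u$ be given by Lemma 9 for $g_a$. By Lemma 6(i) and (7),
$$\int g_a|u|^2\le\hbar\mu(a)+C\hbar s+C\hbar t^{1/4}+C\hbar^{4/3}.$$
By (6), (7) and Taylor's formula along geodesics from $y$,
$$P_a(x)\ge\delta^2s^2-C\delta^2s\,d(x,y)-C\delta^2d(x,y)^2 .$$
With the second bound of Lemma 9, this gives
$$\int P_a|u|^2\ge\hbar^{2/3}s^2-C\hbar s-C\hbar^{4/3}.$$
Since $h=g_a-P_a+h(a)-t$, we conclude that
$$\lambda_N\le V(a)+\big(C\hbar t^{1/4}-t\big)+\big(C\hbar s-\hbar^{2/3}s^2\big)+C\hbar^{4/3}.$$
Each bracket is at most $C\hbar^{4/3}$ for all $s,t\ge0$. Taking the infimum over $a$ gives $\lambda_N\le E+C\hbar^{4/3}$. ∎

## 5. Exponential decay

In this section $M$ is compact.

**Lemma 10.** *Let $\Phi$ and $W$ be as in Proposition 8, and let $T_N(h)u=\lambda u$. Then*
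$$\Big|\mathcal Q(h,W)-\lambda\int W|u|^2\Big|\le C\hbar\delta\int W|u|^2 .$$

*Proof.* Put
$$\xi=\bar\partial h\otimes u,\qquad\beta=\bar\partial W\otimes u,\qquad\eta=\Box^{-1}\xi-\hbar\xi .$$
Since $u$ is holomorphic,
$$|\xi|+|D\xi|\le C|u|,\qquad|\beta|+|D\beta|\le Cr^{-2}W|u|.\tag{11}$$

The eigenvalue equation says $(h-\lambda)u=(1-\Pi)(hu)$. By (2), this equals $\bar\partial^*(\hbar\xi+\eta)$. Pairing with $Wu$ and taking real parts gives
$$\mathcal Q(h,W)-\lambda\int W|u|^2=\operatorname{Re}\langle\eta,\beta\rangle.\tag{12}$$

By the polarised form of (1), for every $(0,1)$-form $\zeta$ of class $H^1$,
$$\langle D\eta,D\zeta\rangle+\langle(N+R)\eta,\zeta\rangle=-\hbar\langle D\xi,D\zeta\rangle-\hbar\langle R\xi,\zeta\rangle.\tag{13}$$

First take $\zeta=W\eta$, so that $D\zeta=W(D\eta+2\bar\partial\Phi\otimes\eta)$. By (5), $|\bar\partial\Phi|\le\sqrt{N/2}$. Write $I_1=\|e^\Phi D\eta\|$ and $I_2=\sqrt N\|e^\Phi\eta\|$. The real part of (13) gives
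$$I_1^2-\sqrt2\,I_1I_2+\tfrac34I_2^2\le C\hbar\|e^\Phi u\|(I_1+I_2).$$
The quadratic form on the left is positive definite. Hence $I_1+I_2\le C\hbar\|e^\Phi u\|$.

Now take $\zeta=\beta$ in (13). Using (11),
$$N|\langle\eta,\beta\rangle|\le C\hbar\|e^\Phi u\|\big(\|e^{-\Phi}D\beta\|+\|e^{-\Phi}\beta\|\big)\le C\hbar r^{-2}\|e^\Phi u\|^2 .$$
Since $\hbar^2r^{-2}=\hbar\delta$, the lemma follows from (12). ∎

**Proof of Theorem 2.** By Proposition 8 and Lemma 10, there is $C_1\ge1$ such that
$$\int(U-\lambda-C_1\hbar\delta)\,e^{2\Phi}|u|^2\le0\tag{14}$$
for all admissible $\delta$ and $\Phi$. Take $K$ larger than $2C_1$, than $N_0^{1/3}$, and than the constant of Theorem 1. The last condition ensures that ground states satisfy the hypothesis. Put $\delta=\sigma/(2C_1)$, which lies in $[\hbar^{1/3},1]$.

The function $\tilde d=\sum_id(a_i,A)\psi_i^2$ satisfies $|\tilde d-d(\cdot,A)|\le r$. For $j=1,2$,
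$$\nabla^j\tilde d(x)=\sum_i\big(d(a_i,A)-d(x,A)\big)\nabla^j(\psi_i^2)(x)=O(r^{1-j}).$$
So $\Phi=c_1\tilde d/r$ is admissible for a small constant $c_1>0$.

Let $A'=\{d(\cdot,A)\le4\sqrt{C_1}\,r\}$. If $x\notin A'$, then for each $y$ one of the following holds:

- $y\notin A$, so $V(y)\ge E+2\sigma\hbar$;
- $y\in A$, so $\frac14\delta^2d(x,y)^2\ge4C_1\hbar\delta=2\sigma\hbar$.

Thus $U\ge E+2\sigma\hbar$ outside $A'$, while $U\ge E$ everywhere. The factor $U-\lambda-C_1\hbar\delta$ is therefore at least $\sigma\hbar/2$ outside $A'$, and at least $-3\sigma\hbar/2$ on $A'$. Since $\Phi\le C$ on $A'$, (14) gives
$$\int_Me^{2\Phi}|u|^2\le4\int_{A'}e^{2\Phi}|u|^2\le C .$$
Finally, $\Phi\ge c_1d(\cdot,A)/r-c_1$ and $1/r=\sqrt{\sigma N/(2C_1)}$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** We may assume that $\|h\|_{C^4}\le1$ and that $N$ is large.

(a) Clearly $E\le\hbar\mu_{\min}$. A minimiser $x_N$ of $V$ satisfies $h(x_N)\le C\hbar$ and $\mu(x_N)\le NE$. Limit points of $(x_N)$ lie in $Z$, so $NE\to\mu_{\min}$ by continuity of $\mu$. Theorem 1 now gives the first two assertions.

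Assume (H). For $x\in M$ let $y\in Z$ be a nearest point. Lemma 6(i) and $\alpha\le1/4$ give $\mu(x)\ge\mu(y)-Ch(x)^\alpha$. By Young's inequality and $1/(1-\alpha)=1+\epsilon$,
$$V(x)\ge\hbar\mu(y)+\tfrac12h(x)-C\hbar^{1+\epsilon}.\tag{15}$$
Hence $E\ge\hbar\mu_{\min}-C\hbar^{1+\epsilon}$, and Theorem 1 concludes.

(b) By compactness, there is $\sigma\in(0,1]$ such that the set $\{h\le\sigma,\ \mu\le\mu_{\min}+2\sigma\}$ lies within distance $\rho/2$ of $Z_{\min}$. On the set $A$ of Theorem 2 we have $h\le C\hbar$ and $\mu\le\mu_{\min}+2\sigma$. So $A$ lies within $\rho/2$ of $Z_{\min}$ for large $N$.

Take $\tau=\sigma/2$. For large $N$ we have $\hbar(\mu_{\min}+\tau)\le E+\sigma\hbar$, and Theorem 2 applies.

(c) Let $K\hbar^\epsilon\le\sigma\le1$ and $x\in A$, and let $y\in Z$ be a nearest point. By (15),
$$\mu(y)-\mu_{\min}\le C\sigma,\qquad h(x)\le C\hbar\sigma\le C\sigma^{1+1/\epsilon}=C\sigma^{1/\alpha}.$$
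Thus $d(x,y)\le C\sigma$ and $d(x,Z_{\min})\le C\sigma^{1/\kappa}$.

We may assume $\rho\le\operatorname{diam}M$. Choose $\sigma=c\rho^\kappa$, with $c$ so small that $\sigma\le1$ and the last bound is at most $\rho/2$. The lower bound on $\rho$ ensures $\sigma\ge K\hbar^\epsilon\ge K\hbar^{1/3}$. Theorem 2 gives the claim. ∎

**Proof of Corollary 4.** The Bargmann transform conjugates $T_N(h)$ on $\mathbb C^n$ to the Weyl quantization of $e^{\hbar\Delta/4}h$ [F, §2.7]. Depending on conventions this involves the reflection $p\mapsto-p$, which does not affect $\operatorname{Tr}^+$.

Take $h=b-\frac\hbar4\Delta b$. Then
$$e^{\hbar\Delta/4}h-b=-\int_0^{\hbar/4}t\,e^{t\Delta}\Delta^2b\,dt=O(\hbar^2)\quad\text{in }C_b^\infty .$$
By the Calderón–Vaillancourt theorem, $\inf\operatorname{Sp}b^w=\lambda_N+O(\hbar^2)$. By (3), $V=b+\frac\hbar2\operatorname{Tr}^+\nabla^2b+O(\hbar^{3/2})$. Apply Theorem 1. ∎

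## 7. Proof of Theorem 5

The metric on $\mathbb{CP}^1$ is half the round metric of the unit sphere. Write $x_3=2t-1$ and $x_1+ix_2=2\sqrt{t(1-t)}\,e^{i\theta}$. The volume form is $dt\,d\theta$. In a unitary frame, an orthonormal basis of $\mathcal H_N$ is
$$e_k=b_k(t)e^{ik\theta},\qquad b_k(t)=c_k\,t^{k/2}(1-t)^{(N-k)/2},\qquad0\le k\le N .$$

Put $X_j=T_N(x_j)$. Beta integrals give
$$X_3e_k=\frac{2k-N}{N+2}e_k,\qquad (X_1+iX_2)e_k=\frac{2\sqrt{(k+1)(N-k)}}{N+2}e_{k+1},$$
so that $[X_2,X_3]=\frac{2i}{N+2}X_1$. They also give
$$T_N(x_3^2)=\frac1{N+3}+\frac{N+2}{N+3}X_3^2 .\tag{16}$$

For smooth $\phi>0$, the Hessian of $\phi\,x_3^2$ on the equator has rank one and trace $4\phi$. Its Melin value there is therefore $\phi$.

**Item 1.** Here $Z=\{(1,0,0)\}$, $\mu_{\min}=1$ and $h\ge c\,d(\cdot,Z)^4$. For a unit vector $u$, put
$$a=\|X_3u\|^2,\qquad b=\int(1-x_1)^2|u|^2 .$$
By (16), $\int h|u|^2\ge\frac1{N+3}+\frac a2+b$.

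Since $x_2^2\le2(1-x_1)$, we have $\|X_2u\|^2\le2\sqrt b$. If $b\le1/4$, then $\langle X_1u,u\rangle\ge1/2$, and so
$$2\|X_2u\|\,\|X_3u\|\ge|\langle[X_2,X_3]u,u\rangle|\ge\frac1{N+2}.$$
Thus either $b>1/4$ or $8a\sqrt b\ge(N+2)^{-2}$. In both cases $\max(a,b)\ge cN^{-4/3}$. Hence $\lambda_N\ge1/N+cN^{-4/3}$ for large $N$, while $E_N\le1/N$.

**Items 2 and 3.** In both cases $Z=\{(1,0,0)\}$ and $\mu_{\min}=2$. We evaluate $V$ at the point $(\sqrt{1-s^2},-s,0)$ for small $s>0$. There $1-x_1\le s^2$.

In item 2, the regularity of $h$ and (H) hold because $1-x_1$ has a nondegenerate minimum and $1/\alpha>4$. At our point $h\le s^{1/\alpha}$, and (3) gives
$$\mu\le2-s+Cs^{1/(2\alpha)-1}\le2-s/2 .$$
The choice $s=(\hbar/4)^\epsilon$ gives $E\le2\hbar-\hbar s/4$. Since $\epsilon<1/3$, Theorem 1 concludes.

In item 3, at the same point $h\le e^{-1/s^2}$, and again $\mu\le2-s/2$. Take $s=(2\log N)^{-1/2}$ and apply Theorem 1.

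**Item 4.** Here $Z$ is the equator and $\mu=3-x_1$ on $Z$. Let $u=\sum u_ke_k$ be a normalised ground state. Its eigenvalue satisfies $\lambda\le C/N$.

Let $D_k\in[\frac1{N+3},1]$ be the eigenvalue of $T_N(x_3^2)$ on $e_k$. The matrix of $T_N(x_1x_3^2)$ has nonzero entries only at positions $(k,k\pm1)$. Integration in $\theta$ and Cauchy–Schwarz in $t$ bound them by $\frac12\sqrt{D_kD_{k\pm1}}$.

Put $w_k=\sqrt{D_k}\,|u_k|\le1$, and $w_k=0$ for $k\notin[0,N]$. The eigenvalue equation gives
$$(3D_k-\lambda)|u_k|\le\tfrac12\sqrt{D_k}\,(w_{k-1}+w_{k+1}).$$
By (16), there is $C_0$ such that $D_k\ge\lambda$ when $|k-N/2|\ge C_0\sqrt N$. For such $k$ we get $w_k\le\frac12\max(w_{k-1},w_{k+1})$. By induction on $j$, it follows that $w_k\le2^{-j}$ when $|k-N/2|\ge C_0\sqrt N+j$. Since $e^{1/2}<2$,
$$\sum_k|u_k|\,e^{|k-N/2|/2}\le e^{C\sqrt N}.\tag{17}$$

Consider the angular density
$$\varrho(\theta)=\int_0^1|u|^2dt=\sum_{k,l}u_k\bar u_l\,e^{i(k-l)\theta}\int_0^1b_kb_l\,dt .$$
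It is entire, nonnegative on $\mathbb R$, and has integral $1$ over $[0,2\pi]$. By (17), $|\varrho|\le e^{C\sqrt N}$ on the strip $|\operatorname{Im}\theta|\le1/2$.

Let $I=[\pi/2,3\pi/2]$. Apply the two-constants theorem in the strip slit along $I$. It gives $\vartheta\in(0,1)$, independent of $N$, with
$$\frac1{2\pi}\le\max_{[0,2\pi]}\varrho\le\Big(\max_I\varrho\Big)^{\vartheta}e^{(1-\vartheta)C\sqrt N}.$$
So $\max_I\varrho\ge e^{-C'\sqrt N}$. Cauchy's estimate gives $|\varrho'|\le2e^{C\sqrt N}$ on $\mathbb R$. Therefore $\int_I\varrho\ge e^{-C''\sqrt N}$. This integral is the mass of $u$ on $\{x_1\le0\}$. ∎

## References

- [D1] A. Deleporte, *Low-energy spectrum of Toeplitz operators: the case of wells*, J. Spectr. Theory 9 (2019), 79–125.
- [D2] A. Deleporte, *Low-energy spectrum of Toeplitz operators with a miniwell*, Comm. Math. Phys. 378 (2020), 1587–1647; arXiv:1610.05902.
- [D3] A. Deleporte, *Quantum selection for spin systems*, arXiv:1808.00718.
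- [D4] A. Deleporte, *Toeplitz operators with analytic symbols*, arXiv:1812.07202.
- [D5] A. Deleporte, *Fractional exponential decay in the forbidden region for Toeplitz operators*, Doc. Math. 25 (2020), 1315–1351.
- [FP] C. Fefferman and D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Natl. Acad. Sci. USA 75 (1978), 4673–4674.
- [F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
- [G] P. Guan, *$C^2$ a priori estimates for degenerate Monge–Ampère equations*, Duke Math. J. 86 (1997), 323–346.
- [HM] B. Helffer and A. Mohamed, *Semiclassical analysis for the ground state energy of a Schrödinger operator with magnetic wells*, J. Funct. Anal. 138 (1996), 40–81.
- [Hé] F. Hérau, *Melin–Hörmander inequality in a Wiener type pseudo-differential algebra*, Ark. Mat. 39 (2001), 311–338.
- [Hö] L. Hörmander, *The Weyl calculus of pseudo-differential operators*, Comm. Pure Appl. Math. 32 (1979), 359–443.
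- [K] Yu. A. Kordyukov, *Semiclassical spectral analysis of Toeplitz operators on symplectic manifolds: the case of discrete wells*, arXiv:1809.06799.
- [LM] N. Lerner and Y. Morimoto, *On the Fefferman–Phong inequality and a Wiener-type algebra of pseudodifferential operators*, Publ. RIMS 43 (2007), 329–371.
- [MM] X. Ma and G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.
- [Me] A. Melin, *Lower bounds for pseudo-differential operators*, Ark. Mat. 9 (1971), 117–140.
- [T] D. Tataru, *On the Fefferman–Phong inequality and related problems*, Comm. Partial Differential Equations 27 (2002), 2101–2138.
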